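\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\eoe}{\hfill$\triangle$}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\KThree}{\mathbb K_3}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\pr}{\operatorname{pr}}

\title{Smooth digraphs, primitive positive constructability, and roots of prime cycles}
\author{Claude}
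\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky, Starke, and Vucaj classified the finite smooth digraphs up to
pp-constructability. The resulting poset is a distributive lattice, and prime
cyclic loop conditions tell its elements apart. We give a short proof of this
theorem. Like the original, it begins with the reduction of Barto, Kozik, and
Niven to disjoint unions of cycles. We then show that such a union is
homomorphically equivalent to an explicit product of roots of unions of prime
cycles, and read the classification off the factors. We also recover the
lattice of cyclic loop conditions, without star products or compactness.
\end{abstract}

\tableofcontents

\section{Introduction}

If a finite structure $\A$ pp-constructs a finite structure $\B$, then the
constraint satisfaction problem of $\B$ reduces to that of $\A$ in logarithmic
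space~\cite{BOP}. This is the main reason to study the poset that
pp-constructability induces on finite structures. One of its few completely
known parts is formed by the \emph{smooth digraphs}, the digraphs with neither
sources nor sinks. By a theorem of Barto, Kozik, and Niven~\cite{BKN}, such a
digraph lies at the bottom of the poset or is homomorphically equivalent to a
disjoint union of directed cycles.

The order among the unions of cycles was found by Bodirsky, Starke, and
Vucaj~\cite{BSV}. Each finite nonempty set $P$ of primes gives an identity
$\Sigma_P$, a \emph{prime cyclic loop condition}. Let $\Delta(\B)$ consist of
those $P$ for which no polymorphism of $\B$ satisfies $\Sigma_P$. Their main
theorem \cite[Corollaries~6.10 and~6.15]{BSV} says that a finite structure $\B$
pp-constructs a union of cycles $\CC$ exactly when
$\Delta(\CC)\subseteq\Delta(\B)$, and that the families $\Delta(\CC)$ are
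exactly the finite simplicial complexes whose vertices are primes.

The proof in~\cite{BSV} is the only one known to us. Later work of Meyer and
Starke~\cite{MS} passes from cycles to finite group actions, with the different
aim of finding the third layer of the poset of all finite structures. The main
tool in~\cite{BSV} is an arithmetic criterion for when an arbitrary union of
cycles satisfies an arbitrary cyclic loop condition. The pp-constructions come
from free structures, and a separate analysis of products shows that every
complex occurs. The conditions themselves are compared by means of star
products and first-order compactness.

Our proof rests on one decomposition (Theorem~\ref{thm:decomposition}). Up to
homomorphic equivalence, every union of cycles $\CC$ is a product of
\emph{roots} of unions of prime cycles, each of which $\CC$ pp-constructs.
This yields the pp-constructions between unions of cycles directly. It also
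yields $\Delta(\CC)$, because identities pass to roots and products. Hence the
general satisfaction criterion is not needed, and one explicit operation on
prime cycles takes its place. Finally, the formula for $\Delta(\CC)$ makes it
evident that every finite complex occurs.

Several ingredients are borrowed. The prime case, Lemma~\ref{lem:primes}, is
stated in \cite[Section~4]{BSV}, and our critical numbers are a variant of the
maximal numbers in \cite[Definition~5.21 and Lemma~5.22]{BSV}. The third root of
the $3$-cycle is \cite[Example~6.7]{BSV}. The authors remark after that example,
without proof, that their free structure amounts to a combination of three
elementary constructions; our decomposition can be seen as a precise substitute
for this remark. In the language of group actions a root is a coinduced action,
and the decomposition is modelled on the irreducible decomposition of monomial
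ideals \cite[Chapter~5]{MiSt}, with primes as variables. The free digraph of
Section~\ref{sec:conditions} comes from \cite{Olsak,BBKO}, and its use for
pp-constructions is credited in~\cite{BSV} to Opr\v{s}al. Ol\v{s}\'ak~\cite{Olsak}
already compared loop conditions by passing to a relational power.

No result proved in~\cite{BSV} is assumed. We quote only the transitivity of
pp-constructability and Theorem~\ref{thm:BKN}, both of which are also quoted
in~\cite{BSV}. The latter serves only to add the bottom element once the unions
of cycles have been classified.

\subsection*{Outline}
Sections~\ref{sec:prelim} and~\ref{sec:smooth} contain definitions and standard
facts, and Section~\ref{sec:primes} treats prime cycles. The heart of the
article is Section~\ref{sec:unions}, where we prove the decomposition and deduce
the classification (Theorem~\ref{thm:classification} and
Corollary~\ref{cor:smooth}). No free structure is used up to that point.
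Section~\ref{sec:conditions} extends the comparison to an arbitrary finite
structure $\B$ (Theorem~\ref{thm:arbitrary}) and splits cyclic loop conditions
into prime ones (Theorem~\ref{thm:conditions}). The lattice properties are
collected in Section~\ref{sec:lattices}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
\begin{itemize}
\item $\pi(m)$ is the set of prime divisors of $m\in\N^+$.
\item $\PP$ is the set of all finite nonempty sets of primes. The letters $P$
and $Q$ stand for members of $\PP$, and $\prod P$ is the product of the primes
in $P$.
\item A \emph{complex} is a subset of $\PP$, possibly empty, that is closed under
taking nonempty subsets. An \emph{upset} is a subset of $\PP$ that is closed
under taking supersets in $\PP$.
\item Structures are relational, with nonempty domain and finite signature.
\item $\A\to\B$ means that there is a homomorphism from $\A$ to $\B$, and
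$\A\leftrightarrow\B$ (\emph{homomorphic equivalence}) means that
$\A\to\B\to\A$.
\end{itemize}

\subsection{Primitive positive constructions}
A \emph{pp-formula} is built from atomic formulas, equalities included, by
conjunction and existential quantification. A \emph{pp-power} of $\A$ of
dimension $d$ is a structure on $A^d$ whose relations are defined in $\A$ by
pp-formulas. We write $\A\le\B$, and say that $\A$ \emph{pp-constructs} $\B$, if
some pp-power of $\A$ is homomorphically equivalent to $\B$. This is a
quasi-order~\cite{BOP}, and $[\A]$ denotes the class of $\A$ in the associated
poset.

For digraphs $\GG_1,\dots,\GG_r$, conjoining the defining formulas on disjoint
sets of variables shows that
\begin{equation}\label{eq:product}
\B\le\GG_i\text{ for all }i\quad\text{implies}\quad
\B\le\GG_1\times\dots\times\GG_r .
\end{equation}
The empty product is a single loop, which every structure pp-constructs by the
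formula $x=y$.

\subsection{Unions of cycles and their loop conditions}
A \emph{union of cycles} is a digraph $\CC$ whose edges are the pairs
$(x,\sigma(x))$ for a permutation $\sigma$ of finite order of its vertex set. We
write $x+k$ for $\sigma^k(x)$. A \emph{period} of $\CC$ is any $N\in\N^+$ with
$x+N=x$ for all $x$. Unions of cycles are finite unless we say otherwise. The set
\[W(\CC)\coloneqq\{m\in\N^+\mid x+m=x\text{ for some vertex }x\}\]
consists of the multiples of the cycle lengths of $\CC$. A cycle of length $m$
maps homomorphically to a union of cycles $\D$ exactly when $m\in W(\D)$. So for
unions of cycles, finite or not,
\begin{equation}\label{eq:hom}
\CC\to\D\quad\text{if and only if}\quad W(\CC)\subseteq W(\D).
\end{equation}
For a finite nonempty $S\subset\N^+$, let $\CC_S$ consist of one cycle $\Z_a$ for
each $a\in S$. In particular, $m\in W(\CC_P)$ if and only if $\pi(m)$ meets $P$.

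A \emph{clone} is a set of operations on a set $A$ that contains the projections
and is closed under composition. An example is the set $\Pol(\A)$ of
\emph{polymorphisms} of $\A$, the homomorphisms from finite powers of $\A$ to
$\A$. We allow any finite nonempty set to index the arguments of an operation.
For $f\colon A^I\to A$ and $h\colon I\to J$, define $f_h\colon A^J\to A$ by
$f_h(t)\coloneqq f(t\circ h)$.

\begin{definition}
Let $\CC$ be a union of cycles with vertex set $V$ and permutation $\sigma$. A
clone $\mathcal A$ satisfies the \emph{cyclic loop condition} $\Sigma_\CC$,
written $\mathcal A\models\Sigma_\CC$, if it contains an $f\colon A^V\to A$ with
$f_\sigma=f$. The conditions $\Sigma_P\coloneqq\Sigma_{\CC_P}$ are called
\emph{prime}. We abbreviate $\Pol(\B)\models\Sigma$ to $\B\models\Sigma$ and put
\[\Delta(\B)\coloneqq\{P\in\PP\mid\B\not\models\Sigma_P\}.\]
A clone satisfies a set of conditions if it satisfies each member. For
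conditions or sets of conditions, $\Gamma\Rightarrow\Gamma'$ means that every
clone satisfying $\Gamma$ satisfies $\Gamma'$. If the converse holds too, then
$\Gamma$ and $\Gamma'$ are \emph{equivalent}.
\end{definition}

The following facts are standard; see~\cite{BOP} for the first
and~\cite{Olsak} for the others.

\begin{lemma}\label{lem:basic}
Let $\CC$ and $\D$ be unions of cycles.
\begin{enumerate}[label=(\alph*)]
\item If $\A\le\B$ and $\A\models\Sigma_\CC$, then $\B\models\Sigma_\CC$. A
product of digraphs that satisfy $\Sigma_\CC$ satisfies $\Sigma_\CC$.
\item If $\CC\to\D$, then $\Sigma_\CC\Rightarrow\Sigma_\D$.
\item A possibly infinite digraph $\GG$ with $\CC\to\GG$ and
$\GG\models\Sigma_\CC$ has a loop.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Polymorphisms act componentwise on pp-powers and on products. Homomorphisms
$g\colon\A\to\B$ and $h\colon\B\to\A$ turn $f\in\Pol(\A)$ into the polymorphism
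$t\mapsto g(f(h\circ t))$ of $\B$. Each of these steps preserves the equation
$f_\sigma=f$.

(b) Let $\tau$ be the permutation of $\D$ and let $h\colon\CC\to\D$ be a
homomorphism, so $\tau\circ h=h\circ\sigma$. If $f_\sigma=f$, then
$(f_h)_\tau=(f_\sigma)_h=f_h$.

(c) Let $t\colon\CC\to\GG$ be a homomorphism and let $f=f_\sigma\in\Pol(\GG)$. In
every coordinate there is an edge from $t$ to $t\circ\sigma$. Hence there is an
edge from $f(t)$ to $f(t\circ\sigma)=f(t)$.
\end{proof}

\section{Smooth digraphs, powers, and roots}\label{sec:smooth}

A digraph is \emph{smooth} if all its in-degrees and out-degrees are positive.
Unions of cycles are smooth, and so is the complete graph $\KThree$. The first
assertion below is well known (see~\cite{Bodirsky}). The second is the theorem
of Barto, Kozik, and Niven~\cite{BKN}, in the form in which~\cite{BSV} quotes it.

\begin{theorem}\label{thm:BKN}
We have $\KThree\le\B$ for all finite structures $\B$. If $\GG$ is a finite
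smooth digraph with $\GG\not\le\KThree$, then $\GG\leftrightarrow\CC$ for some
union of cycles $\CC$.
\end{theorem}

We work with two operations on unions of cycles.

\begin{definition}
Let $\CC$ be a possibly infinite union of cycles and let $n\in\N^+$. The
\emph{$n$-th relational power} $\CC^{[n]}$ has the vertices of $\CC$ and the
edges $(x,x+n)$. The \emph{$n$-th root} $\sqrt[n]{\CC}$ has as vertices all
$n$-tuples of vertices of $\CC$, and its edges are given by the permutation
\[(x_0,x_1,\dots,x_{n-1})\ \mapsto\ (x_1,\dots,x_{n-1},x_0+1).\]
\end{definition}

Taking $n$ steps in $\sqrt[n]{\CC}$ adds $1$ to every entry of a tuple. Both
digraphs are therefore unions of cycles. Both are also pp-powers of $\CC$,
because $y=x+k$ says that there is a walk of length $k$ from $x$ to $y$. Hence
\begin{equation}\label{eq:powerroot}
\CC\le\CC^{[n]}\qquad\text{and}\qquad\CC\le\sqrt[n]{\CC}.
\end{equation}

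\begin{example}
The second root of the $2$-cycle is the $4$-cycle that runs through $(0,0)$,
$(0,1)$, $(1,1)$, $(1,0)$.\eoe
\end{example}

\section{Unions of prime cycles}\label{sec:primes}

\begin{lemma}\label{lem:primes}
Let $P,Q\in\PP$.
\begin{enumerate}[label=(\alph*)]
\item $\CC_P\not\models\Sigma_P$.
\item If $P\subseteq Q$, then $\CC_Q\le\CC_P$.
\item If $P\not\subseteq Q$, then $\CC_Q\models\Sigma_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This follows from Lemma~\ref{lem:basic}(c), as $\CC_P$ has no loop.

(b) In $\CC_Q$, the formula $y=x+1\wedge x+\prod P=x$ defines $\CC_P$ together
with isolated vertices.

(c) Pick $p\in P\setminus Q$. By Lemma~\ref{lem:basic}(b), it is enough to find a
$p$-ary polymorphism $f$ of $\CC_Q$ that is invariant under rotating its
arguments. Given $x=(x_0,\dots,x_{p-1})$, let $q_i$ be the length of the cycle
containing $x_i$.
\begin{itemize}
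\item If all $q_i$ equal $q$, then all $x_i$ lie in $\Z_q$, where $p$ is
invertible. Put $f(x)\coloneqq p^{-1}(x_0+\dots+x_{p-1})\in\Z_q$.
\item Otherwise the $p$ words $q_iq_{i+1}\dots q_{i+p-1}$ (indices modulo $p$)
are distinct, since $p$ is prime. Put $f(x)\coloneqq x_i$ for the $i$ whose word
is lexicographically least.
\end{itemize}
In both cases, rotating $x$ does not change $f(x)$. Adding $1$ to all $x_i$
keeps the $q_i$ and adds $1$ to $f(x)$, so $f$ is a polymorphism.
\end{proof}

It follows that $\Sigma_P\Rightarrow\Sigma_Q$ if and only if $P\subseteq Q$. One
direction is Lemma~\ref{lem:basic}(b), and $\Pol(\CC_Q)$ witnesses the other.

\section{Arbitrary unions of cycles}\label{sec:unions}

\subsection{Decomposition into roots}

\begin{definition}
Let $\CC$ be a possibly infinite union of cycles, and fix a period $N$ of $\CC$.
A number $n$ is \emph{critical} for $\CC$ if it is maximal, with respect to
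divisibility, among the divisors of $N$ outside $W(\CC)$. For such an $n$ we put
\[P_n\coloneqq\pi(N/n).\]
This set is nonempty, because $N\in W(\CC)$.
\end{definition}

\begin{lemma}\label{lem:critical}
Let $n$ be critical for a possibly infinite union of cycles $\CC$. Then
$\CC^{[n]}\leftrightarrow\CC_{P_n}$.
\end{lemma}
\begin{proof}
Since $N$ is a period, $x+k=x$ is equivalent to $x+\gcd(k,N)=x$. So for every
$m\in\N^+$,
\[m\in W(\CC^{[n]})\iff nm\in W(\CC)\iff n\cdot\gcd(m,N/n)\in W(\CC).\]
As $n$ is critical, the last statement holds exactly when $\gcd(m,N/n)>1$, that
is, when $m\in W(\CC_{P_n})$. Now apply~\eqref{eq:hom}.
\end{proof}

These relational powers suffice to rebuild $\CC$.

\begin{theorem}\label{thm:decomposition}
For every union of cycles $\CC$,
\[\CC\ \leftrightarrow\ \prod_{n\text{ critical}}\sqrt[n]{\CC_{P_n}}.\]
\end{theorem}
\begin{proof}
$(\to)$ Let $n$ be critical. Lemma~\ref{lem:critical} gives a map $h$ from the
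vertices of $\CC$ to those of $\CC_{P_n}$ with $h(x+n)=h(x)+1$. Then
\[x\mapsto\bigl(h(x),h(x+1),\dots,h(x+n-1)\bigr)\]
is a homomorphism from $\CC$ to $\sqrt[n]{\CC_{P_n}}$. So $\CC$ maps to every
factor, and hence to the product.

$(\leftarrow)$ Consider the factor $\sqrt[n]{\CC_{P_n}}$. Taking $N$ steps adds
$N/n$ to each entry. This fixes every tuple, since all primes in $P_n$ divide
$N/n$. Taking $n$ steps adds $1$ to each entry, which fixes no tuple. Thus the
length $m$ of any cycle in the product divides $N$ but divides no critical
number. Every divisor of $N$ outside $W(\CC)$ divides a critical number, so
$m\in W(\CC)$ and the cycle maps to $\CC$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
Let $\B$ and $\CC$ be unions of cycles.
\begin{enumerate}[label=(\alph*)]
\item $\Delta(\CC)$ is the finite complex
$\{P\in\PP\mid P\subseteq P_n\text{ for some $n$ critical for }\CC\}$. Moreover,
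$\CC\le\CC_P$ for all $P\in\Delta(\CC)$.
\item $\B\le\CC$ if and only if $\Delta(\CC)\subseteq\Delta(\B)$.
\item Every finite complex equals $\Delta(\CC_S)$ for some set $S$ of square-free
numbers.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) If $P\subseteq P_n$, then
$\CC\le\CC^{[n]}\leftrightarrow\CC_{P_n}\le\CC_P$ by~\eqref{eq:powerroot} and
Lemmata~\ref{lem:critical} and~\ref{lem:primes}(b). As
$\CC_P\not\models\Sigma_P$, Lemma~\ref{lem:basic}(a) gives $P\in\Delta(\CC)$. If
$P$ is contained in no $P_n$, then every $\CC_{P_n}$ satisfies $\Sigma_P$ by
Lemma~\ref{lem:primes}(c). By Lemma~\ref{lem:basic}(a), so do their roots and
the product of these roots. Hence $\CC\models\Sigma_P$ by
Theorem~\ref{thm:decomposition}.

(b) The forward direction is Lemma~\ref{lem:basic}(a). Conversely, suppose that
$\Delta(\CC)\subseteq\Delta(\B)$, and let $n$ be critical for $\CC$. Then
$P_n\in\Delta(\CC)\subseteq\Delta(\B)$. Part~(a), applied to $\B$, gives
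$\B\le\CC_{P_n}$, and so $\B\le\sqrt[n]{\CC_{P_n}}$ by~\eqref{eq:powerroot}. Now
$\B\le\CC$ follows from~\eqref{eq:product} and Theorem~\ref{thm:decomposition}.

(c) Let $Q_1,\dots,Q_r$, where $r\ge0$, be the maximal members of the complex.
Let $N$ be the product of the primes in $Q_1\cup\dots\cup Q_r$ and put
$n_i\coloneqq N/\prod Q_i$. Let $S$ consist of the divisors of $N$ that divide no
$n_i$; note that $N\in S$. Then $N$ is a period of $\CC_S$, and a divisor of $N$
lies outside $W(\CC_S)$ exactly when it divides some $n_i$. No $n_i$ divides
another, so the critical numbers are $n_1,\dots,n_r$. Since $P_{n_i}=Q_i$, the
claim follows from~(a).
\end{proof}

\begin{example}
Take $\CC=\CC_{\{6,20\}}$, an example from~\cite{BSV}, and $N=60$. The divisors
of $60$ outside $W(\CC)$ are $1,2,3,4,5,10,15$. The critical ones are $4$, $10$,
and $15$, so
\[\CC\leftrightarrow\sqrt[4]{\CC_{\{3,5\}}}\times\sqrt[10]{\CC_{\{2,3\}}}
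\times\sqrt[15]{\CC_{\{2\}}}.\]
The maximal members of $\Delta(\CC)$ are $\{3,5\}$ and $\{2,3\}$. For this
complex the proof of~(c) gives $S=\{3,6,10,15,30\}$, so
$[\CC]=[\CC_S]=[\CC_{\{3,10\}}]$.\eoe
\end{example}

\begin{corollary}\label{cor:smooth}
The map $[\GG]\mapsto\Delta(\GG)$ is an isomorphism from the poset of finite
smooth digraphs onto
\[\bigl(\{K\mid K\text{ a finite complex}\}\cup\{\PP\},\ \supseteq\bigr).\]
It sends $[\KThree]$ to $\PP$, and every other class contains a union of cycles
of square-free lengths. In particular, if $\GG\not\le\mathbb H$ for finite smooth
digraphs $\GG$ and $\mathbb H$, then some prime cyclic loop condition holds in
$\Pol(\GG)$ and fails in $\Pol(\mathbb H)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:BKN}, the poset consists of the least element $[\KThree]$ and
the classes of unions of cycles. By Theorem~\ref{thm:classification}, the latter
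are mapped isomorphically onto the finite complexes and have square-free
representatives. Since $\KThree\le\CC_P$ for all $P$, we have
$\Delta(\KThree)=\PP$, which properly contains every finite complex.
\end{proof}

Recall that $\Sigma_P\Rightarrow\Sigma_Q$ means $P\subseteq Q$. Taking
complements therefore turns the finite complexes into the cofinite
implication-closed sets of prime cyclic loop conditions. This is the form in
which \cite[Corollary~6.15]{BSV} describes the poset of unions of cycles.

\section{Arbitrary structures and cyclic loop conditions}\label{sec:conditions}

A general clone can be brought within reach of the previous section by turning
it into a union of cycles. Let $\mathcal A$ be a clone on $A$, and let $\CC$ be a
union of cycles with vertex set $V$ and permutation $\sigma$. The \emph{free
digraph} $\F=\F_{\mathcal A}(\CC)$ has as vertices the operations
$f\colon A^V\to A$ in $\mathcal A$, and as edges the pairs $(f,f_\sigma)$. It has
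the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item $\F$ is a possibly infinite union of cycles, and each period of $\CC$ is a
period of $\F$, because $k$ steps lead from $f$ to $f_{\sigma^k}$.
\item $\F$ has a loop if and only if $\mathcal A\models\Sigma_\CC$, by definition.
\item $\CC\to\F$, because the projections satisfy
$(\pr_x)_\sigma=\pr_{x+1}$.
\item $\F$ satisfies every cyclic loop condition that $\mathcal A$ satisfies.
Indeed, each $g\in\mathcal A$ acts on $\F$ by composition. This action has all
the symmetries of $g$, and it is a polymorphism because
$g(f_1,\dots,f_k)_\sigma=g((f_1)_\sigma,\dots,(f_k)_\sigma)$.
\end{enumerate}

\subsection{Constructing unions of cycles from arbitrary structures}

\begin{theorem}\label{thm:arbitrary}
Let $\B$ be any finite structure and let $\CC$ be a union of cycles. Then
$\B\le\CC$ if and only if $\Delta(\CC)\subseteq\Delta(\B)$.
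\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:classification}(b) used only one property of $\B$,
namely that $\B\le\CC_P$ for all $P\in\Delta(\B)$. To check it, let
$P\in\Delta(\B)$ and $\F\coloneqq\F_{\Pol(\B)}(\CC_P)$. By (F1) and (F2), each
cycle length of $\F$ is a divisor of $\prod P$ other than $1$. So $\F\to\CC_P$,
and $\F\leftrightarrow\CC_P$ by (F3).

Let $V$ be the vertex set of $\CC_P$, and regard maps $f,g\colon B^V\to B$ as
tuples indexed by $B^V$. The statement ``$f$ is a polymorphism and $g=f_\sigma$''
is a finite conjunction of atomic formulas $R(f(t_1),\dots,f(t_k))$ and
$g(t)=f(t\circ\sigma)$. It defines a pp-power of $\B$ consisting of $\F$ and
isolated vertices. Hence $\B\le\CC_P$.
\end{proof}

\subsection{Splitting cyclic loop conditions into prime ones}

To a union of cycles $\CC$ we attach the upset
\[T(\CC)\coloneqq\{P\in\PP\mid\CC\to\CC_P\}
=\{P\in\PP\mid P\text{ meets $\pi(a)$ for each cycle length $a$ of }\CC\}.\]
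For a set $\Gamma$ of cyclic loop conditions, let
$T(\Gamma)\coloneqq\bigcup_{\Sigma_\CC\in\Gamma}T(\CC)$.

\begin{theorem}\label{thm:conditions}
Let $\CC$ be a union of cycles with period $N$. Then $\Sigma_\CC$ is equivalent
to $\{\Sigma_P\mid P\in T(\CC)\}$, and also to the finite set
$\{\Sigma_P\mid P\in T(\CC),\ P\subseteq\pi(N)\}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}(b), $\Sigma_\CC$ implies all these conditions.
Conversely, let $\mathcal A\not\models\Sigma_\CC$ and
$\F\coloneqq\F_{\mathcal A}(\CC)$. By (F1) and (F2), $N$ is a period of $\F$ and
$1\notin W(\F)$. So some $n$ is critical for $\F$. Put
$P\coloneqq\pi(N/n)\subseteq\pi(N)$. By Lemma~\ref{lem:critical} we have
$\F^{[n]}\leftrightarrow\CC_P$. Together with (F3) this gives
\[W(\CC)\subseteq W(\F)\subseteq W(\F^{[n]})=W(\CC_P),\]
so $P\in T(\CC)$. As $\CC_P\to\F^{[n]}$ and $\F^{[n]}$ has no loop,
Lemma~\ref{lem:basic}(c) gives $\F^{[n]}\not\models\Sigma_P$. Every polymorphism
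of $\F$ is one of $\F^{[n]}$, so $\mathcal A\not\models\Sigma_P$ by (F4).
\end{proof}

\begin{corollary}\label{cor:implication}
Let $\Gamma$ and $\Gamma'$ be finite or infinite sets of cyclic loop conditions.
Then $\Gamma\Rightarrow\Gamma'$ if and only if $T(\Gamma')\subseteq T(\Gamma)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:conditions}, $\Gamma$ is equivalent to
$\{\Sigma_P\mid P\in T(\Gamma)\}$, and likewise for $\Gamma'$. So the inclusion
is sufficient. If $Q\in T(\Gamma')\setminus T(\Gamma)$, then no member of the
upset $T(\Gamma)$ is contained in $Q$. By Lemma~\ref{lem:primes}, $\Pol(\CC_Q)$
then satisfies $\Gamma$ but not $\Sigma_Q$, and hence not $\Gamma'$.
\end{proof}

\begin{remark}
This contains the test of \cite[Theorem~5.10]{BSV}:
$\Sigma_\CC\Rightarrow\Sigma_\D$ if and only if for each cycle length $a$ of
$\CC$ there is a cycle length $b$ of $\D$ with $\pi(b)\subseteq\pi(a)$. The
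latter condition clearly gives $T(\D)\subseteq T(\CC)$. If it fails for $a$, then
$\bigcup_b\bigl(\pi(b)\setminus\pi(a)\bigr)$ lies in $T(\D)\setminus T(\CC)$.
\end{remark}

\section{The lattices of smooth digraphs and of conditions}\label{sec:lattices}

Both posets have now been represented by families of sets, so it remains to
look at unions and intersections.

\begin{corollary}
Under pp-constructability, the classes of finite smooth digraphs form a lattice
that is complete and distributive. The classes of unions of cycles form a
sublattice.
\end{corollary}
\begin{proof}
The finite complexes are closed under finite unions and under intersections of
nonempty families. After adding $\PP$, we obtain a family closed under finite
unions and arbitrary intersections. Now apply Corollary~\ref{cor:smooth}.
\end{proof}

\begin{corollary}
Identify equivalent conditions and place stronger ones higher. Then the cyclic
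loop conditions form a distributive lattice, isomorphic to the finitely
generated upsets under inclusion. The sets of cyclic loop conditions form a
distributive lattice, isomorphic to all upsets under inclusion.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:implication}, $T$ is an order embedding in both cases. If
$N$ is a period of $\CC$, then $T(\CC)$ is generated by its finitely many members
contained in $\pi(N)$. The upset $T(\CC_P)$ is generated by $P$, and
$T(\CC_{\{1\}})=\emptyset$. The cycle lengths of $\CC\times\D$ are the least
common multiples of a length from $\CC$ and a length from $\D$. So for products
and disjoint unions we have
\[T(\CC\times\D)=T(\CC)\cup T(\D)\qquad\text{and}\qquad
T(\CC\sqcup\D)=T(\CC)\cap T(\D).\]
Hence the sets $T(\CC)$ are exactly the finitely generated upsets, and they are
closed under union and intersection. Finally, an arbitrary upset $U$ equals
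$T(\{\Sigma_P\mid P\in U\})$.
\end{proof}

\section{Conclusion}

The classification of Bodirsky, Starke, and Vucaj comes down to the fact that a
union of cycles can be rebuilt, by roots and products, from its critical
relational powers. The proof also gives small pp-constructions. Suppose that
$\B\le\CC$ for unions of cycles, where $\CC$ has no loop. In the proof of
Theorem~\ref{thm:classification}(b), each $\CC_{P_n}$ is obtained from $\B$ in
dimension~$1$ and its root in dimension~$n$. The total dimension is thus the sum
of the critical numbers of $\CC$, whatever $\B$ is. The general construction
in~\cite{BSV} has dimension $|\B|^{|\CC|}$. We have not tried to make our bound
optimal.

\begin{question}
Given unions of cycles $\B\le\CC$, what is the least dimension of a pp-power of
$\B$ that is homomorphically equivalent to $\CC$?
\end{question}

\end{document}
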